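\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{Proof}{\noindent\textbf{Proof: }}{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\dd}{\partial}
\newcommand{\tr}{\triangleright}
\newcommand{\tn}{\otimes}
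\newcommand{\w}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\br}{\bar r}
\newcommand{\ad}{\mathrm{ad}}

\title{Categorified Knizhnik--Zamolodchikov connections\\ without coherence, and Leibniz cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cirio and Faria Martins proved that a coherent infinitesimal 2-braiding yields a flat and fake flat 2-connection on the configuration space of $n$ points in the plane. We determine what happens without coherence. We compute the 2-curvature, which gives a necessary and sufficient condition for flatness. We then construct a totally symmetric infinitesimal 2-braiding whose Knizhnik--Zamolodchikov 1-form belongs to no flat and fake flat 2-connection. For differential crossed modules, on the contrary, coherence can be dropped: after a canonical correction, every symmetric quasi-invariant tensor gives a flat 2-connection. This follows from a classification of the totally symmetric infinitesimal 2-$R$-matrices in an arbitrary differential crossed module. The only obstruction to lifting a solution of the 4-term relation is the pull-back of the $k$-invariant to Leibniz cohomology. Finally, for non-degenerate tensors, we extend this criterion to flat superconnections with values in any non-negatively graded differential Lie algebra.
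\end{abstract}

\section*{Introduction}

Let $\C(n)$ be the space of $n$-tuples of distinct complex numbers, and put $\w_{ab}=d\log(z_a-z_b)$. An infinitesimal braiding \cite{C} in a linear symmetric monoidal category provides, for each object $x$, endomorphisms $r^{ab}$ of $x^{\tn n}$ which satisfy the 4-term relation
\begin{equation}\label{4t}
[r^{23},r^{12}+r^{13}]=0 .
\end{equation}
This relation is the reason for the flatness of the Knizhnik--Zamolodchikov (KZ) connection
\begin{equation}\label{defA}
A=\sum_{a<b}\w_{ab}\,r^{ab}.
\end{equation}

Cirio and Faria Martins \cite{CFM} introduced infinitesimal 2-braidings $(r,T)$, for which the 4-term relations hold only up to 2-morphisms $P$ and $Q$. From these they built the 2-form
\begin{equation}\label{defB}
B=\sum_{a<b<c}\big(\w_{bc}\wedge\w_{ac}\,P^{abc}+\w_{ab}\wedge\w_{ac}\,Q^{abc}\big).
\end{equation}
The pair $(A,B)$ is always fake flat. Their main result \cite[Theorem 23]{CFM} says that it is flat if $(r,T)$ satisfies an additional axiom, called coherence. This axiom is restrictive. The examples of \cite{CFM} come from symmetric quasi-invariant tensors $(r,\xi,c)$ in a differential crossed module, and for the String Lie 2-algebra a single value of $c$ is coherent. As we will see, for the sum of the String Lie 2-algebra and $\mathfrak{sl}_2$ there is a natural $r$ for which no choice of $\xi$ and $c$ is coherent.

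One would like to know whether every infinitesimal 2-braiding gives a flat 2-connection, possibly with another 2-form. We settle this question, both in general and for differential crossed modules.

In general the answer is negative. Theorem \ref{curv} gives the 2-curvature of $(A,B)$ in closed form. In the totally symmetric case coherence is the vanishing of $J=P^{123}+P^{231}+P^{312}$, whereas flatness is equivalent to the weaker identity $[r^{14},J^{123}]=0$. Theorem \ref{counter} exhibits a totally symmetric infinitesimal 2-braiding, with finite-dimensional spaces of morphisms, such that for $n\ge4$ no smooth 2-form completes \eqref{defA} to a flat and fake flat 2-connection.

For differential crossed modules the answer is positive. Subtracting a canonical component of $J$ from $P$, we obtain a flat, fake flat and $S_n$-invariant 2-connection from every symmetric quasi-invariant tensor (Theorem \ref{quasi}). In fact quasi-invariance is not needed either. Let $\fG=(\dd\colon\h\to\g,\tr)$ have kernel $M$, cokernel $\fk$ and $k$-invariant $[k]\in H^3(\fk,M)$. A symmetric solution $\br\in\fk\tn\fk$ of \eqref{4t} makes $\fp=\fk^*$ a Leibniz algebra, with a morphism $\rho\colon\fp\to\fk$. Theorem \ref{class} says that $\br$ lifts to a categorified KZ connection, that is, to a totally symmetric infinitesimal 2-$R$-matrix in the sense of \cite{CFM1}, if and only if
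\[
\rho^*[k]=0\quad\text{in the Leibniz cohomology group } HL^3(\fp,M).
\]
The gauge classes of lifts then form a torsor over $HL^2(\fp,M)$. For non-degenerate $\br$ the condition means that $\fG$ is of string type: $[k]$ is represented by $\kappa([\cdot,\cdot],\cdot)$ for an invariant symmetric form $\kappa$ (Corollary \ref{string}).

The same phenomenon occurs in all degrees. If $L$ is a non-negatively graded dg Lie algebra and $\br$ is a non-degenerate invariant tensor of $H_0(L)$, the KZ connection lifts to a flat superconnection over $L$ exactly when $L\to H_0(L)$ has a homotopy Leibniz section (Theorem \ref{super}). If $H_0(L)$ is semisimple and each $H_d(L)$ is finite-dimensional, an $S_n$-invariant lift always exists, and it is unique up to gauge (Theorem \ref{semisimple}).

\subsection*{Relation with earlier work}

The equations for a flat categorified KZ connection were found in \cite{CFM1}. Problems 2 and 5 of that paper ask whether infinitesimal 2-$R$-matrices exist in string crossed modules, and for a general way of constructing them. Wagemann's model for $\mathfrak{sl}_2$ is treated in \cite{CFM2,CFM}. Rivi\`ere and Wagemann \cite{RW} constructed quasi-invariant tensors in particular models, for a class of Lie algebras containing the simple ones. Theorem \ref{class} answers both problems for every crossed module. Examples coming from shifted Poisson structures and homotopy Lie algebras are studied in \cite{KLS,Ke3}. Kemp \cite{Ke1,Ke2} uses the 2-holonomy of $(A,B)$ to construct hexagonators and pentagonators; coherence remains the hypothesis which ensures flatness there.

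Several of our tools are known. The path forms of Section \ref{paths} are familiar from \cite{SV}. Leibniz cohomology and its half-shuffle product are taken from \cite{LP,Lo}, and the bracket on $\fp$ is that of an embedding tensor \cite{KS}. The low-degree comparison of Lie and Leibniz cohomology, and the vanishing theorem for semisimple Lie algebras, go back to Pirashvili \cite{Pi} and Ntolo \cite{Nt}; see also \cite{FW}. We include short proofs in the form we need. Roytenberg \cite{Ro} observed that an invariant symmetric form trivializes the Jacobiator of the String Lie 2-algebra once antisymmetry is weakened. For holonomies of flat connections with values in $L_\infty$-algebras see \cite{AS}.

\subsection*{Scope of the results}

Theorem \ref{counter} excludes arbitrary smooth 2-forms. The necessity statements of Sections \ref{xmod} and \ref{sup} concern forms of the shape used in \cite{CFM1,CFM2,CFM}: sums of logarithmic forms on subsets of the points, with coefficients which are multilinear in those points. We do not claim them for arbitrary forms with values in enveloping algebras. Outside the semisimple case, we do not claim that the superconnection of Theorem \ref{super} can be chosen $S_n$-invariant.

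\subsection*{Plan of the paper}

Section \ref{prel} fixes notation and explains how to read off a 2-curvature by evaluating it on binary trees. Section \ref{general} contains the curvature formula and the counterexample. In Section \ref{xmod} we classify infinitesimal 2-$R$-matrices and apply the result to quasi-invariant tensors. Section \ref{sup} deals with superconnections. All vector spaces are complex.

\section{Preliminaries on 2-braidings and logarithmic forms}\label{prel}

\subsection{Infinitesimal 2-braidings}

We use the definitions of \cite{CFM}. A 2-morphism in a linear 2-category is determined by its source and its arrow part, which is a 2-morphism with source $0$. Vertical composition adds arrow parts. We write only arrow parts, and denote their target by $\dd$. The endomorphisms $f$ of an object $y$ and the arrow parts $s$ form a differential crossed module $\gl(y)$, with $f\tr s=fs-sf$.

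Let $\cC$ be a symmetric strict monoidal linear 2-category. Omitting identity tensor factors, a strict infinitesimal 2-braiding \cite[Definition 14]{CFM} consists of endomorphisms $r_{x,y}$ of $x\tn y$ and of arrow parts $T_{(f,y)}$ and $T_{(x,g)}$, linear in the 1-morphisms $f$ and $g$. They satisfy the following conditions and their mirror images.
\begin{itemize}
\item[(T1)] $r_{x,y\tn z}=r^{12}_{x,y}+r^{13}_{x,z}$, \quad $T_{(f,y\tn z)}=T^{12}_{(f,y)}+T^{13}_{(f,z)}$, \quad $T_{(f\tn y,z)}=T^{13}_{(f,z)}$.
\item[(T2)] $\dd T_{(f,y)}=[f,r]$ \ and \ $T_{(ff',y)}=T_{(f,y)}f'+f\,T_{(f',y)}$.
\item[(T3)] $T_{(\dd s,y)}=[s,r]$ for every arrow part $s$.
\item[(T4)] $[T_{(f,y)},g]=[T_{(x,g)},f]$.
\end{itemize}
In the commutators, the objects labelling $r$ and $T$ are those which make the compositions defined. As a standing convention, $T$ vanishes on the symmetries of $\cC$. This is already used in deriving the categorified 4-term relations, to identify $T_{(r^{13},x)}$ with $Q^{134}$ below; compare \cite[Section 1]{Ke2}. The 2-braiding is totally symmetric if moreover $r$ and $T$ are invariant under exchanging the two factors.

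Fix an object $x$, and put $r=r_{x,x}$, $P=T_{(x,r)}$ and $Q=T_{(r,x)}$. Thus
\[
\dd P=[r^{23},r^{12}+r^{13}],\qquad \dd Q=[r^{12},r^{13}+r^{23}].
\]
Coherence \cite[Definition 17]{CFM}, at the object $x$, is the vanishing of
\[
J_-=P^{123}+Q^{123}+P^{213},\qquad J_+=P^{123}+Q^{123}+Q^{132}.
\]
In the totally symmetric case $P^{123}=P^{132}$ and $Q^{123}=P^{312}$. Both $J_\pm$ then equal
\[
J=P^{123}+P^{231}+P^{312},
\]
which is $S_3$-invariant and satisfies $\dd J=0$.

A 2-connection $(A,B)$ is fake flat if $\dd B=dA+\frac12[A,A]$, and flat if its 2-curvature $\cG=dB+A\wedge^{\tr}B$ vanishes. Because of this normalization, \eqref{defB} is one half of the 2-form in \cite{CFM}.

\subsection{Path forms}\label{paths}

For a finite set $S$, let $\cA(S)$ be the algebra of forms generated by the $\w_{ij}$ with $i,j\in S$. We write $\cA(n)$ if $S=\{1,\dots,n\}$, and usually omit the symbol $\wedge$. We recall Arnold's theorem \cite{Ar}. The algebra $\cA(n)$ maps isomorphically onto the de Rham cohomology of $\C(n)$. Its relations are generated by
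\begin{equation}\label{arnold}
\w_{ab}\,\w_{bc}=(\w_{ab}-\w_{bc})\,\w_{ac}.
\end{equation}
For any order on $S$, the monomials $\w_{i_1j_1}\cdots\w_{i_pj_p}$ with $i_s<j_s$ and $j_1<\dots<j_p$ are a basis of $\cA(S)$. In particular the top degree is $|S|-1$, and its dimension is $(|S|-1)!$.

For distinct indices put $[v_0v_1\dots v_p]=\w_{v_0v_1}\w_{v_1v_2}\cdots\w_{v_{p-1}v_p}$, with $[v_0]=1$.

\begin{Lemma}\label{path}
(a) If $j$ is not among $v_0,\dots,v_p$, then
\[
\w_{jv_s}\,[v_0\dots v_p]=\sum_{t=s}^p(-1)^t\,[v_0\dots v_t\,j\,v_{t+1}\dots v_p].
\]
(b) Let $m\ge1$. The forms $\eta\,[1w_1]\cdots[m\,w_m]$ are a basis of $\cA^{m+p-1}(m+p)$. Here $\eta$ runs through a basis of $\cA^{m-1}(m)$, and $w_1,\dots,w_m$ are possibly empty words whose concatenation is an ordering of $\{m+1,\dots,m+p\}$.
\end{Lemma}
\begin{Proof}
Write $\w_{jv_s}=\sum_{t=s}^{p-1}(\w_{jv_t}-\w_{jv_{t+1}})+\w_{jv_p}$. Move the summand with index $t$ past $t$ factors and apply \eqref{arnold}. This gives (a). An Arnold monomial of top degree is obtained from one in $\cA^{m-1}(m)$ by attaching $m+1,\dots,m+p$ successively to earlier vertices. So the forms in (b) span, by (a). Their number is $(m-1)!\,p!\binom{m+p-1}{p}=(m+p-1)!$.
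\end{Proof}

\subsection{The 2-curvature of a local 2-connection}

Let $e_{ij}$ be the basis dual to the $\w_{ij}$. For disjoint sets put $e_{S,S'}=\sum_{i\in S,\,j\in S'}e_{ij}$. Each internal vertex of a binary tree with labelled leaves gives such a vector, $S$ and $S'$ being the sets of leaves of its two branches.

Evaluation on the list of these vectors is well defined on $\cA(n)$. Indeed, \eqref{arnold} is the relation $(\w_{ab}-\w_{ac})(\w_{bc}-\w_{ac})=0$. If two vectors of the list both have non-zero restriction to the edges of the triangle $abc$, these restrictions add up to $e_{ab}+e_{ac}+e_{bc}$, on which both factors vanish.

Consider forms with values in a differential crossed module $(\dd\colon\h\to\g,\tr)$. Let $A=\sum_{i<j}\w_{ij}A^{ij}$ have constant coefficients, and put $A^{ji}=A^{ij}$. We call a 2-form $B$ \emph{local} if $B=\sum_{|S|=3}B^S$, where $B^S\in\cA^2(S)\tn\h$ and $A^{ij}\tr B^S=0$ for $i,j\notin S$. Put $B^{i;jk}=B(e_{jk},e_{i,jk})$. Then
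\begin{equation}\label{cyc}
B^{i;jk}=B^{i;kj},\qquad B^{i;jk}+B^{j;ki}+B^{k;ij}=0 .
\end{equation}
Conversely, any family satisfying \eqref{cyc} comes from unique forms $B^S$, namely
\[
B^{\{a,b,c\}}=\w_{bc}\w_{ac}\,B^{a;bc}+\w_{ab}\w_{ac}\,B^{c;ab}.
\]

\begin{Lemma}\label{tree}
If $B$ is local then $\cG=\sum_{|S|=4}\cG^S$, with $\cG^S\in\cA^3(S)\tn\h$. For $S=\{i,j,k,l\}$, the values of $\cG^S$ on $(e_{kl},e_{j,kl},e_{i,jkl})$ and on $(e_{ij},e_{kl},e_{ij,kl})$ are respectively
\begin{align*}
C(i,j;k,l)&=A^{kl}\tr(B^{i;jk}+B^{i;jl})-(A^{jk}+A^{jl})\tr B^{i;kl}+(A^{ij}+A^{ik}+A^{il})\tr B^{j;kl},\\
D(i,j;k,l)&=A^{ij}\tr(B^{i;kl}+B^{j;kl})-A^{kl}\tr(B^{k;ij}+B^{l;ij}).
\end{align*}
For fixed $l$, the six values $C(i,j;k,l)$ are the coefficients of $\cG^S$ in the basis of paths $[lkji]$.
\end{Lemma}
\begin{Proof}
We have $dB=0$. The term $\w_{ij}A^{ij}\tr B^S$ vanishes unless exactly one of $i,j$ lies in $S$, because $\cA^3(S)=0$ when $|S|=3$. This gives the decomposition. Now use
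\[
\cG(u,v,w)=A(u)\tr B(v,w)-A(v)\tr B(u,w)+A(w)\tr B(u,v)
\]
and the fact that $B$ vanishes on two disjoint edges. For example $B(e_{kl},e_{i,jkl})=B^{i;kl}$ and $B(e_{j,kl},e_{i,jkl})=B^{i;jk}+B^{i;jl}$. Finally, a path starting at $l$ which is non-zero on $(e_{kl},e_{j,kl},e_{i,jkl})$ contains the edge $kl$ and an edge from $j$ to $\{k,l\}$. Hence it is $[lkji]$, and its value is $1$.
\end{Proof}

\section{Infinitesimal 2-braidings without coherence}\label{general}

\subsection{The failure of flatness}

Let $(r,T)$ be an infinitesimal 2-braiding and let $(A,B)$ be given by \eqref{defA} and \eqref{defB}. Then $B$ is local, and for $a<b<c$
\[
B^{a;bc}=P^{abc},\qquad B^{c;ab}=Q^{abc},\qquad B^{b;ac}=-P^{abc}-Q^{abc}.
\]
It suffices to compute $\cG^S$ for $S=\{1,2,3,4\}$. The five relations of \cite[Theorem 21]{CFM}, which follow from (T3) and (T4) without coherence, are
\begin{equation}\label{five}
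C(4,1;2,3)=C(1,2;3,4)=C(4,3;1,2)=C(1,4;2,3)=D(1,2;3,4)=0 .
\end{equation}
They say that $\cG^S$ vanishes on the five bracketings of the word $1234$.

These five functionals are linearly independent. To see this, assign to a bracketing $t$ the form $\eta_t=\prod_I\w_{\min I,\max I}$, where $I$ runs through its three bracketed intervals. Then $\eta_t(t)=\pm1$. If $\eta_t(t')\ne0$, there is a bijection from the intervals of $t$ to those of $t'$ sending each interval to one which contains it. Ordering the bracketings by the total length of their intervals therefore makes the matrix $\eta_t(t')$ triangular.

Since $\cA^3(S)$ has dimension six, the common kernel of the five functionals is a line. It is spanned by $\w_{13}\w_{24}\w_{14}$, because every bracketing involves one of $e_{12},e_{23},e_{34}$. This form has value $1$ on $(e_{13},e_{24},e_{13,24})$. Hence its coefficient in $\cG^S$ is
\[
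D(1,3;2,4)=r^{13}\tr(P^{124}-P^{234}-Q^{234})-r^{24}\tr(Q^{134}-P^{123}-Q^{123}).
\]
Conjugating the last relation of \eqref{five} by the transposition $(23)$ gives
\[
r^{13}\tr(P^{124}+P^{324})-r^{24}\tr(Q^{132}+Q^{134})=0 .
\]
Subtracting, we find $D(1,3;2,4)=r^{24}\tr J_+^{123}-r^{13}\tr J_-^{234}$.

Suppose now that $(r,T)$ is totally symmetric. Let $C_P$ and $D_P$ be the expressions of Lemma \ref{tree} with every $B^{i;jk}$ replaced by $P^{ijk}$. By \eqref{five} and conjugation, they vanish for all labellings. Expanding $C_P(i,j;k,l)+C_P(j,i;k,l)-D_P(i,j;k,l)$ gives
\begin{equation}\label{anti}
r^{kl}\tr(J^{ijk}+J^{ijl})=0 .
\end{equation}
If $r^{24}\tr J^{123}=r^{13}\tr J^{234}$, conjugation by $(13)$ shows that also $r^{24}\tr J^{123}=r^{13}\tr J^{124}$. Adding these two equations and using \eqref{anti}, we get $r^{24}\tr J^{123}=0$. Conversely, this identity and its conjugates make $D(1,3;2,4)$ vanish. This establishes the following result.

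\begin{Theorem}\label{curv}
For every infinitesimal 2-braiding and every object $x$, the 2-connection \eqref{defA}, \eqref{defB} has 2-curvature
\[
\cG=\sum_{a<b<c<d}\w_{ac}\wedge\w_{bd}\wedge\w_{ad}\,\big(r^{bd}\tr J_+^{abc}-r^{ac}\tr J_-^{bcd}\big).
\]
It is flat for all $n$ if and only if it is flat for $n=4$, if and only if $r^{24}\tr J_+^{123}=r^{13}\tr J_-^{234}$. In the totally symmetric case this is equivalent to $r^{14}\tr J^{123}=0$.
\end{Theorem}

The coherent case $J_\pm=0$ is \cite[Theorem 23]{CFM}.

\subsection{An infinitesimal 2-braiding with no flat 2-connection}

Theorem \ref{curv} leaves open the possibility of repairing $B$. We construct an example where this cannot be done.

For a finite set $S$, let $E^0_S$ be the unital algebra generated by symbols $r^{ij}=r^{ji}$ of weight $1$, for $i\ne j$ in $S$. The relations say that generators with disjoint indices commute, and that any product of three generators is zero. Let $E^1_S$ be the vector space with generators
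\[
p^{i;jk}\ \ (\text{weight }2),\qquad u^{i;jk},\ v^{i;jkl}\ \ (\text{weight }3).
\]
The indices are distinct elements of $S$, and the only relations are that $p$ and $u$ are symmetric in $j,k$ and that $v$ is alternating in $j,k,l$. We make $E^1_S$ an $E^0_S$-bimodule by
\[
r^{jk}\,p^{i;jk}=u^{i;jk},\qquad r^{lj}\,p^{i;jk}=v^{i;ljk}\quad(l\notin\{i,j,k\}).
\]
All other products of some $r^{ab}$ with a generator of $E^1_S$, including all products with $r^{ab}$ on the right, are zero. Put
\[
\dd p^{i;jk}=[r^{jk},r^{ij}+r^{ik}],\qquad \dd u=\dd v=0 .
\]
For weight reasons $\dd$ is a bimodule map and $\dd(s)s'=0=s\,\dd(s')$. Elements with disjoint sets of indices commute, and the construction is natural for injections of finite sets.

We therefore obtain a symmetric strict monoidal linear 2-category $\mathcal E$. Its objects are the integers $n\ge0$, and all 1-morphisms are endomorphisms. Those of $n$ form the crossed product $E^0_n\rtimes S_n$, and the arrow parts form $E^1_n\rtimes S_n$. The tensor product is juxtaposition, and the symmetries are block permutations.

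For $i\notin S$ let $\tau_i\colon E^0_S\to E^1_{S\cup\{i\}}$ be the derivation with $\tau_i(r^{jk})=p^{i;jk}$. It is well defined, since it kills products of three generators and products of two disjoint ones. Let $S$ and $S'$ be the two blocks of $n\tn m$. For $f\in E^0_S$, $g\in E^0_{S'}$ and permutations $\sigma,\sigma'$ of these blocks, put
\[
r_{n,m}=\sum_{i\in S,\,j\in S'}r^{ij},\qquad T_{(f\sigma,m)}=\sum_{j\in S'}\tau_j(f)\,\sigma,\qquad T_{(n,g\sigma')}=\sum_{i\in S}\tau_i(g)\,\sigma' .
\]

\begin{Theorem}\label{counter}
The pair $(r,T)$ is a totally symmetric strict infinitesimal 2-braiding in $\mathcal E$. Let $A$ be the form \eqref{defA} for the object $1$, and let $n\ge4$. There is no smooth 2-form $B'$ on $\C(n)$ such that $(A,B')$ is a flat and fake flat 2-connection with values in $\gl(n)$. This remains true if an arbitrary smooth 1-form of weight $2$ is added to $A$.
\end{Theorem}
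\begin{Proof}
Condition (T1) and total symmetry follow from naturality and from $\tau_i(1)=0$. The maps $\dd\tau_i$ and $f\mapsto[f,\sum_{j\in S}r^{ij}]$ are derivations which agree on generators. With the equivariance of $\tau_i$, this gives (T2). By weight, (T3) need only be checked on $s=p^{j;kl}$, where both sides vanish:
\[
\tau_i(\dd s)=v^{i;lkj}+v^{i;klj}-v^{i;jkl}-v^{i;jlk}=0,\qquad
\Big[s,\sum_{a\in S}r^{ia}\Big]=-v^{j;ikl}-v^{j;ilk}=0 .
\]
Both sides of (T4) vanish, since $r^{lm}p^{i;jk}=0$ whenever $\{l,m\}\cap\{j,k\}=\emptyset$. So $(r,T)$ is a totally symmetric infinitesimal 2-braiding, with $P^{ijk}=p^{i;jk}$.

Suppose that $(A+A',B')$ is flat and fake flat, where $A'$ has weight $2$. Keep the components along the identity permutation, and write $B'=B_2+B_3$ according to weight. Then
\[
\dd B_2=\tfrac12[A,A]+dA',\qquad dB_2=0,\qquad dB_3+A\wedge^\tr B_2=0 .
\]
Let $\hat B\in\cA^2(n)\tn E^1_n$ represent the cohomology class of $B_2$. By Arnold's theorem,
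\begin{equation}\label{hat}
\dd\hat B=\tfrac12[A,A],\qquad A\wedge^\tr\hat B=0 .
\end{equation}

We claim that $\hat B$ is local. In weight $2$ the kernel of $\dd$ has as a basis the elements $J^S$ with $|S|=3$. Indeed, different triples involve different monomials of $E^0_n$, and for one triple the only relation among the three elements $\dd p^{i;jk}$ is that their sum is zero. So $\hat B=B+\sum_S\ga_S\,J^S$, with $B$ as in \eqref{defB} and $\ga_S\in\cA^2(n)$. For $S=\{i,j,k\}$, the coefficient of $u^{i;jk}$ in the second equation of \eqref{hat} is $\w_{jk}\ga_S$. Thus $\ga_S$ is annihilated by $\cA^1(S)$. Arnold's basis, for an order which begins with $S$, shows that $\cA(n)$ is a free graded $\cA(S)$-module. The annihilator of $\cA^1(S)$ in $\cA(S)$ is $\cA^2(S)$, because the three generators satisfy a single quadratic relation. Hence $\ga_S\in\cA^2(S)$, as claimed.

The equations \eqref{hat} are affine in $\hat B$ and $S_n$-invariant. By averaging, we may suppose that $\hat B$ is invariant. Then $\hat B^{i;jk}=p^{i;jk}-\lambda J^{ijk}$ for a constant $\lambda$, and \eqref{cyc} forces $\lambda=\frac13$. Since $C_P=0$, Lemma \ref{tree} and \eqref{hat} give
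\[
0=r^{34}\tr(J^{123}+J^{124})-(r^{23}+r^{24})\tr J^{134}+(r^{12}+r^{13}+r^{14})\tr J^{234}.
\]
The first term vanishes by \eqref{anti}. As $\dd J=0$, condition (T3) shows that the third term vanishes, and that $-(r^{23}+r^{24})\tr J^{134}$ equals
\[
r^{12}\tr J^{134}=v^{3;214}+v^{4;213}\ne0 .
\]
This is a contradiction.
\end{Proof}

\section{KZ 2-connections for a differential crossed module}\label{xmod}

\subsection{Preliminaries}

\subsubsection{Infinitesimal 2-$R$-matrices}

Fix a differential crossed module $\fG=(\dd\colon\h\to\g,\tr)$, of any dimension. Put $M=\ker\dd$, and let $\pi\colon\g\to\fk$ be the cokernel. Regard $\fG$ as a dg Lie algebra $L$ with $L_0=\g$ and $L_1=\h$, and put
\[
\cV^{(n)}=(L^{\tn n})_1\big/\dd(L^{\tn n})_2 .
\]
Replacing $L$ by its enveloping algebra $U(L)$ gives the space $\cU^{(n)}$ of \cite[Definition 25]{CFM}, and $\dd\colon\cU^{(n)}\to U(\g)^{\tn n}$ is a differential crossed module for the commutator action. By the Poincar\'e--Birkhoff--Witt theorem, $\C\oplus L$ is a direct summand of the complex $U(L)$. So $\cV^{(m)}$ embeds in $\cU^{(n)}$ for each choice of $m$ slots.

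Projecting all slots except the $i$-th onto $\fk$ defines a map $\nu_i\colon\cV^{(n)}\to\h\tn\fk^{\tn(n-1)}$, equivariant for the action of $\g$ in each slot. By the K\"unneth formula, the image of $\dd\colon\cV^{(n)}\to\g^{\tn n}$ is $\ker\pi^{\tn n}$, and we have an isomorphism
\begin{equation}\label{kun}
(\nu_1,\dots,\nu_n)\colon\ \ker\big(\dd|_{\cV^{(n)}}\big)\longrightarrow\bigoplus_{i=1}^n M\tn\fk^{\tn(n-1)} .
\end{equation}

\begin{Definition}
Let $r\in\g\tn\g$ be symmetric. An element $P\in\cV^{(3)}$ is admissible if
\[
\dd P=[r^{23},r^{12}+r^{13}],\qquad P^{123}=P^{132},\qquad P^{123}+P^{231}+P^{312}=0 .
\]
It defines a local, fake flat and $S_n$-invariant 2-connection on each $\C(n)$, with $A^{ij}=r^{ij}$ and $B^{i;jk}=P^{ijk}$. We call $(r,P)$ an infinitesimal 2-$R$-matrix if these 2-connections are flat.
\end{Definition}

By Lemma \ref{tree}, these are the totally symmetric infinitesimal 2-$R$-matrices of \cite{CFM1}, up to the sign of $P$. The symmetry of $P$ is no restriction as far as existence is concerned. If for one $n\ge4$ there is a flat and fake flat local $B$, with $B^S$ taking values in the copy of $\cV^{(3)}$ in the slots $S$, then its average over $S_n$ gives an infinitesimal 2-$R$-matrix.

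Given a symmetric $z\in\cV^{(2)}$ with $\dd z=0$, the 1-form $\sum_{i<j}\w_{ij}z^{ij}$ defines a gauge transformation. It fixes $A$ and replaces $P$ by
\begin{equation}\label{gauge}
P+r^{23}\tr(z^{12}+z^{13})-(r^{12}+r^{13})\tr z^{23}.
\end{equation}

\subsubsection{An auxiliary Leibniz algebra}

Write $r=\sum_qs_q\tn t_q$ and $\br=\pi^{\tn2}(r)$. On $\fp=\fk^*$ define
\[
R\al=\sum_q\al(\pi s_q)\,t_q\in\g,\qquad \rho=\pi R,\qquad [\al,\be]=\al\circ\ad_{\rho\be}.
\]
Contracting $[r^{23},r^{12}+r^{13}]$ with $\be$ in the first slot and $\al$ in the second gives
\begin{equation}\label{FR}
F_R(\al,\be)=[R\al,R\be]-R[\al,\be].
\end{equation}
So $\br$ satisfies \eqref{4t} if and only if $\rho[\al,\be]=[\rho\al,\rho\be]$. In that case
\[
[\al,[\be,\ga]]=\al\circ[\ad_{\rho\be},\ad_{\rho\ga}]=[[\al,\be],\ga]-[[\al,\ga],\be].
\]
Thus $\fp$ is a right Leibniz algebra, and $\rho\colon\fp\to\fk$ is a morphism.

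A $p$-cochain of $\fp$ with values in a vector space $N$ will be an element of $CL^p(\fp,N)=N\tn\fk^{\tn p}$, seen as a multilinear map. If $\fk$ is finite-dimensional, these are all the multilinear maps. For a cochain $X$ with values in $\h$, put
\begin{multline}\label{loday}
(\delta_RX)(\al_1,\dots,\al_{p+1})=\sum_{j}(-1)^{j-1}\Big(R\al_j\tr X(\al_1,\dots,\widehat{\al_j},\dots,\al_{p+1})\\
+\sum_{i<j}X(\al_1,\dots,[\al_i,\al_j],\dots,\widehat{\al_j},\dots,\al_{p+1})\Big),
\end{multline}
where $[\al_i,\al_j]$ stands in the place of $\al_i$. We use \eqref{FR} and \eqref{loday} for other lifts of $\rho$ as well. On cochains with values in $M$ only $\rho$ matters, and the formula makes sense for any $\fk$-module. We then write $\delta$. It is the differential of Loday and Pirashvili \cite{LP}, and its cohomology is denoted by $HL^*(\fp,M)$.

For the Lie algebra $\fk$ itself, $\delta$ restricts to the Chevalley--Eilenberg differential on alternating cochains. We thus have a map $\rho^*\colon H^3(\fk,M)\to HL^3(\fp,M)$. Choose a linear section $\sigma$ of $\pi$, and an alternating map $b\colon\fk\times\fk\to\h$ with $\dd b(x,y)=[\sigma x,\sigma y]-\sigma[x,y]$. The cocycle $k=\delta_\sigma b$ takes values in $M$, and its class is the $k$-invariant of $\fG$.

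\subsection{The classification of infinitesimal 2-$R$-matrices}

For $P\in\cV^{(3)}$, let $Y_P(\al,\be)\in\h$ be the contraction of $\nu_3P$ with $\be$ in the first slot and $\al$ in the second.

\begin{Lemma}\label{dict}
An admissible $P$ exists if and only if $\br$ satisfies \eqref{4t}. In that case $P\mapsto Y_P$ is a bijection from the admissible elements to the cochains $Y\in CL^2(\fp,\h)$ with $\dd Y=F_R$. The pair $(r,P)$ is an infinitesimal 2-$R$-matrix if and only if $\delta_RY_P=0$.
\end{Lemma}
\begin{Proof}
The element $[r^{23},r^{12}+r^{13}]$ lies in the image of $\dd$ exactly when $\br$ satisfies \eqref{4t}. Given a preimage, symmetrize it in the last two slots and subtract one third of its cyclic sum. The result is admissible.

By \eqref{FR}, an admissible $P$ has $\dd Y_P=F_R$. So $P\mapsto Y_P$ is an affine map between non-empty affine spaces, and we examine its linear part. Let $Z\in\ker\dd$ and $X=Y_Z\in CL^2(\fp,M)$. Put $\al_i$ in the $i$-th slot. By \eqref{kun}, the conditions $Z^{123}=Z^{132}$ and $Z^{123}+Z^{231}+Z^{312}=0$ are equivalent to
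\[
\nu_2Z=X(\al_3,\al_1),\qquad \nu_1Z=-X(\al_2,\al_3)-X(\al_3,\al_2).
\]
Each $X$ therefore comes from exactly one such $Z$.

Flatness can be tested for $n=4$. The Jacobi identity gives $\dd\cG=\frac12[A,[A,A]]=0$. By \eqref{kun} and the $S_4$-invariance of $\cG$, we have $\cG=0$ if and only if $\nu_4\cG=0$. By Lemma \ref{tree} and invariance under $S_3$, this is equivalent to $\nu_4C(1,2;3,4)=0$.

Contract the slots $1,2,3$ with $\ga,\be,\al$, and write $Y=Y_P$. The term $r^{34}\tr P^{123}$ is killed by $\nu_4$. The other terms of $C(1,2;3,4)$ give
\begin{align*}
r^{34}\tr P^{124}&\longmapsto R\al\tr Y(\be,\ga),\\
-(r^{23}+r^{24})\tr P^{134}&\longmapsto -Y([\al,\be],\ga)-R\be\tr Y(\al,\ga),\\
(r^{12}+r^{13}+r^{14})\tr P^{234}&\longmapsto Y(\al,[\be,\ga])+Y([\al,\ga],\be)+R\ga\tr Y(\al,\be).
\end{align*}
Their sum is $(\delta_RY)(\al,\be,\ga)$.
\end{Proof}

Suppose that $\br$ satisfies \eqref{4t}. Choose $\phi\in CL^1(\fp,\h)$ with $R=\sigma\rho+\dd\phi$, and for $t\in\C$ put
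\[
R_t=\sigma\rho+t\,\dd\phi,\qquad Y_t(\al,\be)=b(\rho\al,\rho\be)+t\,(\delta_{\sigma\rho}\phi)(\al,\be)+t^2[\phi\al,\phi\be].
\]

\begin{Lemma}\label{base}
We have $\dd Y_1=F_R$ and $\delta_RY_1=\rho^*k$.
\end{Lemma}
\begin{Proof}
Write $F_t$ and $\delta_t$ for $F_{R_t}$ and $\delta_{R_t}$. We show that $\dd Y_t=F_t$ and $\delta_tY_t=\rho^*k$ for all $t$. Both hold for $t=0$, since $\rho$ is a morphism. The Peiffer relation gives $\frac{d}{dt}Y_t=\delta_t\phi$, while $\frac{d}{dt}F_t=\dd\delta_t\phi$. Hence $\dd Y_t=F_t$.

Expanding \eqref{loday} twice, the terms of the form $R_t\al\tr\phi[\be,\ga]$ cancel in pairs, and the terms with two brackets inside $\phi$ cancel by the Leibniz identity. What remains is
\[
(\delta_t\delta_t\phi)(\al,\be,\ga)=F_t(\be,\ga)\tr\phi\al-F_t(\al,\ga)\tr\phi\be+F_t(\al,\be)\tr\phi\ga .
\]
The derivative of $\delta_tY_t$ is the sum of this expression and of
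\[
\dd\phi\al\tr Y_t(\be,\ga)-\dd\phi\be\tr Y_t(\al,\ga)+\dd\phi\ga\tr Y_t(\al,\be).
\]
Since $\dd u\tr v=-\dd v\tr u$ for $u,v\in\h$, and $\dd Y_t=F_t$, the sum is zero.
\end{Proof}

\begin{Theorem}\label{class}
Let $\fG$ be any differential crossed module and $r\in\g\tn\g$ any symmetric tensor. There is an infinitesimal 2-$R$-matrix $(r,P)$ if and only if $\br$ satisfies the 4-term relation and
\[
\rho^*[k]=0\quad\text{in }HL^3(\fp,M).
\]
In that case the equation $Y_P=Y_1-X$ defines a bijection between all such $P$ and the cochains $X\in CL^2(\fp,M)$ with $\delta X=\rho^*k$. Their gauge equivalence classes form a torsor over $HL^2(\fp,M)$.
\end{Theorem}
\begin{Proof}
By Lemmas \ref{dict} and \ref{base}, the admissible elements correspond to the cochains $Y_1-X$ with $X\in CL^2(\fp,M)$, and flatness reads $0=\delta_R(Y_1-X)=\rho^*k-\delta X$. By \eqref{kun}, $z\mapsto\psi=\nu_2z$ identifies the symmetric elements of $\ker\dd\subset\cV^{(2)}$ with $CL^1(\fp,M)$. The transformation \eqref{gauge} adds to $Y_P$ the cochain $\rho\al\tr\psi\be-\psi[\al,\be]-\rho\be\tr\psi\al$, which is $\delta\psi$.
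\end{Proof}

In particular, existence depends only on $\br$ and on the weak equivalence class of $\fG$.

\subsection{Non-degenerate tensors and string Lie 2-algebras}

The next lemma is the vanishing theorem of \cite{Nt,Pi}.

\begin{Lemma}\label{vanish}
If $\fk$ is a finite-dimensional semisimple Lie algebra and $N$ is a finite-dimensional $\fk$-module, then $HL^p(\fk,N)=0$ for $p\ge1$.
\end{Lemma}
\begin{Proof}
The natural action of $\fk$ on cochains commutes with $\delta$. Let $\iota_\ga$ be insertion of $\ga\in\fk$ as the last argument. For a $p$-cochain $X$, formula \eqref{loday} gives
\[
\iota_\ga\delta X=\delta\iota_\ga X+(-1)^p\,\ga\cdot X .
\]
So $\fk$ acts trivially on cohomology, and by complete reducibility each class has an invariant representative $X$. Then $\ga\mapsto\iota_\ga X$ is an equivariant map from $\fk$ to the $(p-1)$-cocycles. It takes values in the coboundaries, because $\fk=[\fk,\fk]$. If $p=1$, this means $X=0$. If $p\ge2$, lift it to an equivariant map $\ga\mapsto\iota_\ga W$ with $\delta\iota_\ga W=\iota_\ga X$. The cochain $W$ is invariant, so $\delta W=X$.
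\end{Proof}

\begin{Corollary}\label{string}
Suppose that $\fk$ is finite-dimensional and that $\br$ is invariant and non-degenerate. There is an infinitesimal 2-$R$-matrix $(r,P)$ if and only if $[k]$ is represented by $\kappa([\cdot,\cdot],\cdot)$ for some invariant symmetric bilinear map $\kappa\colon\fk\times\fk\to M^{\fk}$. If $\fk$ is semisimple and $M$ is finite-dimensional, $P$ exists and is unique up to gauge. This applies to every model of the string Lie 2-algebra of every simple Lie algebra.
\end{Corollary}
\begin{Proof}
Identify $\fp$ with $\fk$ by $\rho$. Suppose that $\delta X=k$, and let $\kappa$ be the symmetric part of $X$. Since $k$ and $\delta(X-\kappa)$ are alternating, so is $\delta\kappa$. From \eqref{loday},
\begin{align*}
\delta\kappa(\al,\be,\ga)+\delta\kappa(\al,\ga,\be)&=2\,\al\tr\kappa(\be,\ga),\\
\delta\kappa(\al,\be,\ga)+\delta\kappa(\be,\al,\ga)&=2\big(\ga\tr\kappa(\al,\be)+\kappa([\al,\ga],\be)+\kappa(\al,[\be,\ga])\big).
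\end{align*}
So $\kappa$ takes values in $M^\fk$ and is invariant. For every such $\kappa$ we have $\delta\kappa=-\kappa([\cdot,\cdot],\cdot)$. With Theorem \ref{class}, this proves both implications. The semisimple case follows from Lemma \ref{vanish}.
\end{Proof}

The obstruction can be non-zero. If $\fk=\C^3$ is abelian, $M=\C$ is trivial and $k=\det$, then every symmetric $\br$ satisfies \eqref{4t}, but no non-degenerate one lifts.

\subsection{Symmetric quasi-invariant tensors}

A symmetric quasi-invariant tensor \cite[Definition 30]{CFM} consists of a symmetric $r\in\g\tn\g$, a $\g$-invariant $c\in M$, and a linear map $\xi\colon\g\to\cV^{(2)}$ with symmetric values. For $x,y\in\g$ and $u\in\h$ one requires
\begin{equation}\label{qi}
x\tr r=\dd\xi(x),\qquad \xi(\dd u)=[u\tn1+1\tn u,r],\qquad \xi([x,y])=x\tr\xi(y)-y\tr\xi(x).
\end{equation}
By \cite[Theorem 31]{CFM}, it defines a totally symmetric infinitesimal 2-braiding in a 2-category $\cC_\fG$, whose objects are the non-negative integers. At the object $1$, the formula given there for $T$ yields
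\[
P=c\tn r-\sum_qs_q\tn\xi(t_q).
\]
We need the following facts about $\cC_\fG$. Its arrow parts at $n$ are elements $s\in\cU^{(n)}$, carrying a label which plays no role here. Whiskering by $r^{ij}$ is multiplication. The target of $s$ is the pair formed by $\dd s$ and the map $x\mapsto x\tr s$ on $\g$.

Since $J$ has target zero, it is a $\g$-invariant element of $\ker\dd\subset\cV^{(3)}$. Let $K$ be its component in the first summand of \eqref{kun}. Then $K$ is again $\g$-invariant, and the symmetry of $J$ gives
\[
K^{123}=K^{132},\qquad J=K^{123}+K^{231}+K^{312}.
\]

\begin{Theorem}\label{quasi}
Let $(r,\xi,c)$ be any symmetric quasi-invariant tensor in any differential crossed module. Then $(r,P-K)$ is an infinitesimal 2-$R$-matrix. Consequently the form \eqref{defA} and
\[
B^\flat=\sum_{i<j<l}\Big(\w_{jl}\wedge\w_{il}\,(P-K)^{ijl}+\w_{ij}\wedge\w_{il}\,(P-K)^{lij}\Big)
\]
constitute a flat, fake flat and $S_n$-invariant 2-connection on $\C(n)$, with values in the crossed module $\gl(n)$ of $\cC_\fG$. In the coherent case $B^\flat$ is the form \eqref{defB}.
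\end{Theorem}
\begin{Proof}
By construction $P-K$ is admissible. The map $\nu_3$ kills both $K$ and $c\tn r$. Writing $\xi_\al(x)\in\h$ for the contraction of $\nu_2\xi(x)$ with $\al$, we find that $Y=Y_{P-K}$ is
\[
Y(\al,\be)=-\xi_\al(R\be).
\]
The second equation of \eqref{qi} gives $\xi_\al(\dd u)=-R\al\tr u$. Since $[R\be,R\ga]=R[\be,\ga]+\dd Y(\be,\ga)$,
\[
\xi_\al([R\be,R\ga])=-Y(\al,[\be,\ga])-R\al\tr Y(\be,\ga).
\]
The third equation of \eqref{qi} computes the same element as
\[
-R\be\tr Y(\al,\ga)-Y([\al,\be],\ga)+R\ga\tr Y(\al,\be)+Y([\al,\ga],\be).
\]
The difference of the two expressions is $\delta_RY$. So $\delta_RY=0$, and Lemma \ref{dict} gives flatness. As $K$ has target zero in $\cC_\fG$, subtracting it does not affect fake flatness in $\gl(n)$. Finally, $J=0$ implies $K=0$.
\end{Proof}

The statement for another object $m$ of $\cC_\fG$ follows by applying the $m$-fold diagonal map in each slot.

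\begin{Example}\upshape
Let $\fG$ be the direct sum of Wagemann's String crossed module and of the Lie algebra $\mathfrak{sl}_2$. Then $\fk=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $M=\C$. Take $r=r_1+r_2$, where $r_1$ is the tensor of \cite[Section 4.4]{CFM} and $r_2$ is the Casimir tensor of the second summand. Extending the map $\xi$ of \cite{CFM} by zero makes $r$ quasi-invariant.

Now let $\xi$ and $c$ be any choice satisfying \eqref{qi}, and write $Y=Y_1-X$ as in Theorem \ref{class}. Here $Y_1$ is alternating, because $\fp\cong\fk$ is a Lie algebra. Computing $\nu_3J$ gives
\[
K(\al,\be)=\br(\al,\be)\,c+Y(\al,\be)+Y(\be,\al)=\br(\al,\be)\,c-2\kappa(\al,\be),
\]
where $\kappa$ is the symmetric part of $X$. By the proof of Corollary \ref{string}, $\kappa$ is invariant and $-\kappa([\cdot,\cdot],\cdot)$ represents $[k]$. So $\kappa$ is a non-zero multiple of $\br_1$, and $K=\mu_1\br_1+\mu_2\br_2$ with $\mu_1\ne\mu_2$. Hence
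\[
\nu_2(r^{14}\tr J^{123})=\mu_1[\br_1^{14},\br_1^{13}]+\mu_2[\br_2^{14},\br_2^{13}]\ne0 .
\]
No choice of $\xi$ and $c$ is coherent, and by Theorem \ref{curv} none makes $(A,B)$ flat on $\C(4)$. The corrected 2-connection $(A,B^\flat)$ is flat for all of them.
\end{Example}

\section{A related construction: KZ superconnections}\label{sup}

\subsection{Definition of a KZ superconnection}

Let $L=\bigoplus_{d\ge0}L_d$ be a dg Lie algebra, with $\dd$ of degree $-1$. Put $\fk=H_0(L)$. Throughout this section $\fk$ is finite-dimensional, and $\br\in\fk\tn\fk$ is symmetric, invariant and non-degenerate. We identify $\fp$ with $\fk$ by $\rho$.

We work in the dg algebra $\cA(n)\tn U(L)^{\tn n}$. It is graded by form degree minus homological degree, with the Koszul sign rule. An element is \emph{of tree type on $S$} if it lies in $\cA^{|S|-1}(S)\tn L^{\tn S}$. Take two such elements, on $S$ and on $S'$. Their graded commutator is of tree type on $S\cup S'$ if $|S\cap S'|=1$, and it is zero otherwise. Indeed, if $|S\cap S'|\ge2$, the product of the forms exceeds the top degree of $\cA(S\cup S')$.

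\begin{Definition}
A KZ superconnection over $\br$ is a sequence of elements $A_m\in\cA^{m-1}(m)\tn L^{\tn m}$ of total degree $1$, for $m\ge2$, such that $A_2$ lifts $\w_{12}\br$. On $\C(n)$ it defines
\[
\bA=\sum_{m\ge2}\ \sum_{a_1<\dots<a_m}A_m^{a_1\dots a_m}.
\]
It is flat if $\dd\bA+\frac12[\bA,\bA]=0$ for all $n$, and symmetric if each $A_m$ is $S_m$-invariant.
\end{Definition}

All forms involved are closed. Thus, for a dg $L$-module $V$, a flat $\bA$ gives a differential $d+\dd+\bA$ on the forms with values in $V^{\tn n}$. If $L$ is a crossed module, $A_2$ and $-A_3$ give a flat and fake flat 2-connection.

\subsection{The criterion for existence}

A graded Zinbiel algebra has an operation $\prec$ such that $(x\prec y)\prec z=x\prec(yz)$, where $yz=y\prec z+(-1)^{|y||z|}z\prec y$. The product $yz$ is then associative and graded commutative.

We use the following facts from \cite{Lo}. The complex $CL^{\ge1}(\fk)=\bigoplus_{p\ge1}(\fk^*)^{\tn p}$ is the free graded Zinbiel algebra on $\fk^*$, placed in degree $1$. Its commutative product is the signed shuffle product, and $x\prec y$ is the sum of the shuffles whose first letter comes from $x$. The differential $\delta$, for trivial coefficients, is a derivation of $\prec$.

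\begin{Definition}
A homotopy Leibniz section of $L$ is a sequence $f=(f_p)_{p\ge1}$, with $f_p\in(\fk^*)^{\tn p}\tn L_{p-1}$, such that $f_1$ is a section of $L_0\to\fk$ and
\[
\dd f+\delta f+\tfrac12[f,f]=0
\]
in the dg Lie algebra $CL^{\ge1}(\fk)\tn L$, completed with respect to $p$.
\end{Definition}

If $L$ is a crossed module and $f=(R,-Y)$, these equations are $\dd Y=F_R$ and $\delta_RY=0$, as in Lemma \ref{dict}.

We will lift the KZ connection one slot at a time. For this purpose allow each slot $i$ to carry its own dg Lie algebra $L^i$. Fix an index $o$, and put
\[
\cZ=\bigoplus_{\emptyset\ne S\not\ni o}\cA^{|S|}(S\cup\{o\})\tn\bigotimes_{i\in S}L^i .
\]
We call $S$ the support of the corresponding summand. A product of elements with overlapping supports vanishes for degree reasons, so $\cZ$ is a graded commutative algebra. Arnold's basis, with $o$ placed last, gives
\[
\cA^{|S|}(S\cup\{o\})=\bigoplus_{a\in S}\w_{oa}\,\cA^{|S|-1}(S).
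\]
Suppose that $x$ has support $S$ and lies in the summand indexed by $a$, and that $y$ has support $S'$. Put $x\prec y=0$ if $S$ and $S'$ meet. Otherwise put
\[
x\prec y=x\cdot y|_{a},
\]
where $y|_a$ is obtained by renaming the index $o$ as $a$ in the differential forms of $y$.

\begin{Lemma}\label{zinbiel}
This makes $\cZ$ a graded Zinbiel algebra with the given commutative product. If $\bA'$ is a sum of elements of tree type which do not involve $o$, then $\dd$ and $[\bA',\cdot\,]$ are derivations of $\prec$.
\end{Lemma}
\begin{Proof}
We may assume that all supports are disjoint. Relation \eqref{arnold}, in the form $\w_{oa}\w_{ob}=\w_{oa}\w_{ab}+\w_{ba}\w_{ob}$, gives $xy=x\prec y+(-1)^{|x||y|}y\prec x$. The element $x\prec y$ again lies in the summand indexed by $a$. Hence
\[
(x\prec y)\prec z=x\cdot y|_a\cdot z|_a=x\prec(yz).
\]

The claim for $\dd$ is clear. Let $g$ be of tree type on a set $U\not\ni o$. If $|U\cap(S\cup S')|\ne1$, then $[g,x\prec y]$, $[g,x]\prec y$ and $x\prec[g,y]$ all vanish. If the intersection has one element, then $[g,x]$ still lies in the summand indexed by $a$, and $[g,y|_a]=[g,y]|_a$. The derivation rule then follows from the one for the associative product.
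\end{Proof}

For paths, the definition reads $[o\,a\,w]\prec[o\,w']=\w_{oa}\,[a\,w]\,[a\,w']$. By induction on length, the product of two paths which start at $o$, and are otherwise disjoint, is the signed sum of their shuffles.

\begin{Theorem}\label{super}
There is a flat KZ superconnection over $\br$ if and only if $L$ has a homotopy Leibniz section. In particular, if $L$ is a differential crossed module, this happens exactly under the condition of Corollary \ref{string}.
\end{Theorem}
\begin{Proof}
Let $\bA$ be a sum of elements of tree type and of total degree $1$, each on at least two indices. Write $\bA=\bA'+\theta$, where $\bA'$ does not involve $o$ and $\theta\in\cZ\tn L^o$. Separate the terms of the flatness equation according to whether they involve $o$. We see that $\bA$ is flat if and only if $\bA'$ is flat and
\begin{equation}\label{mc}
\dd\theta+[\bA',\theta]+\tfrac12[\theta,\theta]=0 .
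\end{equation}
If $\bA'$ is flat, Lemma \ref{zinbiel} makes $(\cZ,\dd+[\bA',\cdot\,])$ a dg Zinbiel algebra, and \eqref{mc} is the Maurer--Cartan equation in $\cZ\tn L^o$.

Let $f$ be a homotopy Leibniz section. Suppose that $\bA$ is flat and $L^o=\fk$. Then $\theta$ is a linear map from $\fk^*$ to the degree $1$ part of $\cZ$. It extends uniquely to a morphism of Zinbiel algebras $\chi\colon CL^{\ge1}(\fk)\to\cZ$, which vanishes in degrees $\ge n$. Equation \eqref{mc} says that $\chi$ commutes with the differentials on generators, so it does so everywhere. Hence $(\chi\tn1)(f)$ is a Maurer--Cartan element of $\cZ\tn L$, and it projects to $\theta$. Replacing $\theta$ by it gives a flat lift of $\bA$ in which the slot $o$ carries $L$.

Start from the ordinary KZ connection, with $\fk$ in all slots, and perform this operation for $o=1,\dots,n$ in turn. The result is a flat lift with $L$ in all slots. Each step computes the component on a set $S$ from the components on subsets of $S$, and leaves it unchanged if $o\notin S$. The final component on $S$ therefore depends only on the ordered set $S$. This defines the elements $A_m$.

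Conversely, take a flat KZ superconnection, put $o=1$, and project all other slots onto $\fk$. Then $\bA'$ is the ordinary KZ connection on the remaining points. Let $f_p\in\fk^{\tn p}\tn L_{p-1}$ be the coefficient in $\theta$ of the path $[1\,i_1\dots i_p]$ with $i_1<\dots<i_p$. It does not depend on the chosen indices, and we regard it as a cochain of $\fp$. Now extract from \eqref{mc} the coefficient of an increasing path. Only increasing paths contribute. By Lemma \ref{path}(a), the term $[\bA',\theta]$ gives $\delta f$. By the shuffle rule, $[\theta,\theta]$ gives $[f,f]$. Since $f_1$ lifts $\rho$, the sequence $f$ is a homotopy Leibniz section.

The last assertion follows from Lemma \ref{base}, whose proof applies to any lift $R$ of $\rho$, and from the proof of Corollary \ref{string}.
\end{Proof}

\subsection{The semisimple case}

Put $\fT_m(L)=(\cA^{m-1}(m)\tn L^{\tn m})^{S_m}$, and call $m$ the arity. An element $x\in\fT_m(L)$ defines $\sum_{|S|=m}x^S$ on every $\C(n)$. Commutators of these sums make $\fT(L)=\prod_{m\ge2}\fT_m(L)$ a dg Lie algebra, with $[\fT_m,\fT_l]\subset\fT_{m+l-1}$. Its homology is $\fT(H)$, where $H=H(L)=\fk\oplus H_+$ and $H_+=\bigoplus_{d>0}H_d(L)$.

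Flat symmetric KZ superconnections are the Maurer--Cartan elements of $\fT(L)$ which lift $\w_{12}\br$. An element $g$ of total degree $0$ acts on them by the usual gauge transformation
\begin{equation}\label{gauge2}
\bA\longmapsto\bA-\sum_{j\ge0}\frac{\ad_g^{\,j}}{(j+1)!}\big(\dd g+[\bA,g]\big).
\end{equation}
The differential $d_{\br}=[\w_{12}\br,\cdot\,]$ of $\fT(H)$ preserves the number $q$ of tensor factors lying in $H_+$. It raises by one the number $p$ of factors lying in $\fk$.

\begin{Lemma}\label{acyclic}
Suppose that $\fk$ is semisimple and that each $H_d(L)$ is finite-dimensional. Then every $d_{\br}$-cocycle with $q\ge1$ and $p\ge2$ is a coboundary.
\end{Lemma}
\begin{Proof}
Fix $q\ge1$, and take the components in which the factors from $H_+$ come first. In the range considered, this identifies our complex with the $S_q$-invariants of the complex
\[
N^p=\big(\cA^{q+p-1}(q+p)\tn H_+^{\tn q}\tn\fk^{\tn p}\big)^{S_p}.
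\]
Its differential attaches a new vertex $j$ to each old vertex $i$, by the operator $\w_{ij}\,\br^{ij}\tr$. The group $S_p$ permutes freely the basis $\eta\,[1w_1]\cdots[q\,w_q]$ of Lemma \ref{path}(b). Therefore
\[
N^\bullet\cong\cA^{q-1}(q)\tn CL^\bullet(\fp,H_+)^{\tn q}.
\]
Each old vertex lies on exactly one of the $q$ paths. By Lemma \ref{path}(a), the attachments to one path produce the differential \eqref{loday} on the corresponding factor. Moving $\w_{ij}$ past the preceding factors produces the Koszul sign. So this is an isomorphism of complexes. Lemma \ref{vanish} and the K\"unneth formula show that $N^\bullet$ has no cohomology in positive degrees, and taking $S_q$-invariants is exact.
\end{Proof}

\begin{Theorem}\label{semisimple}
Suppose that $H_0(L)$ is semisimple and that each $H_d(L)$ is finite-dimensional. Then there is a flat symmetric KZ superconnection over $\br$, and it is unique up to gauge.
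\end{Theorem}
\begin{Proof}
Choose a symmetric lift $A_2$. By \eqref{4t}, there is $A_3\in\fT_3(L)$ with $\dd A_3+\frac12[A_2,A_2]=0$. Suppose that $m\ge3$, and that the curvature $F=\dd\bA+\frac12[\bA,\bA]$ of $\bA=A_2+\dots+A_m$ vanishes in arities $\le m$. The Bianchi identity gives
\[
\dd F_{m+1}=0,\qquad \dd F_{m+2}+[A_2,F_{m+1}]=0 .
\]
So the class of $F_{m+1}$ in $\fT_{m+1}(H)$ is a $d_{\br}$-cocycle. Its homological degree is $m-2$, whence $1\le q\le m-2$ and $p\ge3$. By Lemma \ref{acyclic}, it is the class of $[A_2,Z]$ for a cycle $Z\in\fT_m(L)$ of total degree $1$. Replacing $A_m$ by $A_m-Z$ preserves the equations in arities $\le m$ and makes $F_{m+1}$ a boundary. We can then choose $A_{m+1}$ so as to cancel it. Each component is modified at most once, so this proves existence.

Let $\bA$ and $\bA'$ be two solutions. Since $A_2-A_2'$ is a boundary, a gauge transformation makes them agree in arity $2$. Suppose that they agree in arities $<m$, where $m\ge3$, and put $Z=A_m-A_m'$. The equations in arities $m$ and $m+1$ show that $Z$ is a cycle whose class is a $d_{\br}$-cocycle. Here $1\le q\le m-2$ and $p\ge2$. Lemma \ref{acyclic} gives $Z=[A_2,g_{m-1}]+\dd g_m$, with $\dd g_{m-1}=0$. After applying \eqref{gauge2} to $\bA$ with $g=g_{m-1}+g_m$, the two solutions agree in arities $\le m$. The composite of these transformations converges, since only finitely many of them affect any given arity.
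\end{Proof}

In particular the categorified KZ connection of a string Lie 2-algebra is, up to gauge, the truncation of an essentially unique flat symmetric superconnection.

\end{document}
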